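\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ino}{\int_{\Omega}}
\newcommand{\prl}{\mathbf{(P)}_{\lambda}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A Lane-Emden system of free boundary type]{A Lane-Emden system of free boundary type:\\ a short proof of uniqueness and monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniqueness and monotonicity theorem of Bartolucci, Hu, Jevnikar, Wei and Yang for a Hamiltonian system of free boundary type, in a larger range of exponents. The tangent to the branch of solutions satisfies one linear equation with a self-adjoint contraction, from which all the monotonicity properties are read off. Two estimates in the original statement are false in the generality claimed. We prove corrected versions and give counterexamples.
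\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\om\subset\R^N$, $N\ge2$, be a bounded $C^3$ domain with $|\om|=1$. For $\lm\ge0$ we study the constrained system
$$
\left\{\begin{array}{ll}
-\Delta\psi_1=(\al_2+\lm\psi_2)_+^{p_2},\quad -\Delta\psi_2=(\al_1+\lm\psi_1)_+^{p_1}&\mbox{in }\om,\\[4pt]
\psi_1=\psi_2=0&\mbox{on }\partial\om,\\[4pt]
\ino(\al_1+\lm\psi_1)_+^{p_1}=\ino(\al_2+\lm\psi_2)_+^{p_2}=1,
\end{array}\right.\qquad\prl
$$
with the components labelled so that $0<p_1\le p_2$. The unknown $(\al,\psi)$ belongs to $X=\R^2\times C^{2,r}_0(\overline\om)^2$, where $0<r<\min\{1,p_1\}$. By elliptic regularity the set of solutions does not depend on $r$. A solution is called \emph{positive} if $\al_1,\al_2>0$.

The scalar version of $\prl$ is the plasma problem of Temam \cite{Te} and Berestycki--Brezis \cite{BB}. Uniqueness and monotonicity along its branch of positive solutions were proved by Bartolucci and Jevnikar \cite{BJ}; see \cite{BGJWW,BJWW} for recent developments. The system was introduced by Bartolucci, Hu, Jevnikar, Wei and Yang \cite{BHJWY}, who assume
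\begin{equation}\label{old}
\frac1{p_1+1}+\frac1{p_2+1}>\frac{N-2}{N-1}.
\end{equation}
Our aim is a simpler proof of their main result, Theorem 1.3 in \cite{BHJWY}. We only assume
\begin{equation}\label{new}
p_2\big((N-2)p_1-2\big)<N.
\end{equation}
This follows from \eqref{old}, which can be written as $(N-2)(p_1p_2-1)<p_1+p_2+2$. It is the region for which uniform bounds are asked for in \cite[Remark 1.1]{BHJWY}.

Let $G$ be the Dirichlet Green operator of $-\Delta$ and put
$$
v_i=\al_i+\lm\psi_i,\qquad \rho_i=(v_i)_+^{p_i},
$$
so that $\psi_1=G\rho_2$ and $\psi_2=G\rho_1$. For $\lm=0$ the only solution is $\al_i=1$, $\psi_i=\psi_0:=G1$. The monotone quantities are the energy, the free energy and a combination of the boundary values:
$$
E=\ino\rho_1G\rho_2=\ino\rho_i\psi_i,\qquad
F=\sum_{i=1}^2\frac{p_i}{p_i+1}\ino\rho_i^{1+1/p_i}-\lm E,\qquad
\gamma=\sum_{i=1}^2\frac{p_i\al_i}{p_i+1}.
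$$
For a positive solution we set
$$
W_i=p_iv_i^{p_i-1},\qquad \|f\|_{W_i}^2=\ino W_if^2,\qquad [f]_i=f-\frac{\ino W_if}{\ino W_i}.
$$
Thus $\|f\|^2_{W_i}$ is $p_i\|f\|_{i,\lm}^2$ in the notation of \cite{BHJWY}. We write $\|\cdot\|_t$ for the $L^t$ norm. The first eigenvalue $\sg_1$ is the least $\sg>-\lm$ for which
\begin{equation}\label{eig}
-\Delta\phi_1=(\lm+\sg)W_2[\phi_2]_2,\qquad -\Delta\phi_2=(\lm+\sg)W_1[\phi_1]_1
\end{equation}
has a nonzero solution in $H^1_0(\om)^2$. As in \cite{BHJWY}, define
$$
\lm^*=\sup\{\lm\,:\,\mbox{for $0\le\mu<\lm$, all solutions of $\mathbf{(P)}_\mu$ are positive with }\sg_1>0\},
$$
and let $\sg_{1,*}$, $\al_{i,*}$ be the lower limits of $\sg_1$, $\al_i$ as $\lm\nearrow\lm^*$. Finally, $B_1$ is the unit ball, $\mathbb D_N$ is the ball of unit volume, and
$$
\Lambda(\om,t)=\inf_{w\in H^1_0(\om)\setminus\{0\}}\frac{\|\nabla w\|_2^2}{\|w\|_t^2}.
$$

\begin{theorem}\label{main}
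Let $0<p_1\le p_2$ satisfy \eqref{new}. Then $\lm^*>0$ and the following hold.
\begin{itemize}
\item[1.] \emph{(Uniqueness)} Problem $\prl$ has exactly one solution for each $\lm\in[0,\lm^*)$. These solutions are positive and form a simple real analytic curve. As $\lm\to0^+$,
$$
\al_i=1+O(\lm),\qquad\psi_i=\psi_0+O(\lm),\qquad E=E_0(\om)+O(\lm),
$$
where $E_0(\om)=\ino\psi_0\le E_0(\mathbb D_N)=\frac{|B_1|^{-2/N}}{N(N+2)}$.
\item[2.] \emph{(Monotonicity)} On $[0,\lm^*)$ we have $\frac{dF}{d\lm}<0$, $\frac{d\gamma}{d\lm}<0$ and
\begin{equation}\label{lower}
\frac{dE}{d\lm}\ge\frac{\lm+\sg_1}{2\lm+\sg_1}\Big(\|[\psi_1]_1\|_{W_1}^2+\|[\psi_2]_2\|_{W_2}^2\Big)>0.
\end{equation}
The fraction lies in $(\frac12,1]$, and it can be replaced by $1$ if $p_1=p_2$.
\item[3.] \emph{(Spectral estimates)} Let $p=\max\{1,p_2\}$. If $\sg_{1,*}=0$, or if $\al_{1,*}=\al_{2,*}=0$, then $\lm^*\ge\frac1p\Lambda(\om,2p)$.
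\end{itemize}
\end{theorem}

The statement in \cite{BHJWY} has $2(N+2)$ in place of $N(N+2)$, a harmless slip. It also claims more than Theorem \ref{main} in two places: \eqref{lower} is stated with the factor $1$ for all exponents, and part 3 is stated with $p=p_2$ even when $p_2<1$. We do not prove these two claims, because they are false.

\begin{proposition}\label{false}
$(a)$ There are a smooth domain $\om\subset\R^2$, exponents $p_1=1<p_2$ and $\lm<\lm^*$ such that $\frac{dE}{d\lm}<\|[\psi_1]_1\|_{W_1}^2+\|[\psi_2]_2\|_{W_2}^2$.

$(b)$ On any $\om$, if $p_1=p_2$ is small enough, then $\al_{1,*}=\al_{2,*}=0$ and $\lm^*<\frac1{p_2}\Lambda(\om,2p_2)$.
\end{proposition}

Both examples satisfy \eqref{old}. As to $(a)$, the proof of \cite[Proposition 4.4]{BHJWY} normalizes both components of an eigenfunction to have nonnegative mean, although only one common sign can be chosen.

From \cite{BJ,BHJWY} we keep the eigenvalue problem \eqref{eig} and its dual operator, the continuation from $\lm=0$, and the use of the H\"older and Sobolev inequalities to bound $\sg_1$. The simplifications are as follows.
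\begin{itemize}
\item Two interpolation inequalities replace the iterated bootstrap, and they make the contraction argument for small $\lm$ unnecessary.
\item The single identity \eqref{key} replaces the minimization of the free energy, the concavity argument and the Fourier expansions.
\item One pointwise inequality, a variant of the classical Schur test, gives the operator bounds. It also covers $p_1<1$, whereas the corresponding computations in \cite{BHJWY} need $p_1\ge1$.
\end{itemize}
No result of \cite{BHJWY} is used. Besides linear elliptic estimates \cite{GT} and the Fredholm alternative, the proof of Theorem \ref{main} quotes two facts. One is the analytic implicit function theorem \cite[Theorem 4.5.4]{BT}: near a zero at which the partial differential is an isomorphism, the zeros of a real analytic map of Banach spaces form a real analytic graph. The other is the Saint-Venant inequality $E_0(\om)\le E_0(\mathbb D_N)$, see \cite{Ta}.

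Section \ref{s2} contains the uniform bounds and section \ref{s3} the linear analysis. Theorem \ref{main} is proved in section \ref{s4}. Appendix \ref{app}, on which nothing else depends, proves Proposition \ref{false}.

\section{\bf Uniform bounds and existence}\label{s2}

For any solution, $\psi_i>0$ in $\om$. Since $\rho_i$ has mean $1$, the function $v_i$ takes the value $1$. Hence
\begin{equation}\label{triv}
\al_i\le1,\qquad |v_i-1|\le\lm\|\psi_i\|_\infty,\qquad \ino v_i\rho_i=\al_i+\lm E.
\end{equation}
Comparing the Green function with the fundamental solution gives
\begin{equation}\label{green}
\|Gf\|_\infty\le C\|f\|_t\quad\mbox{if }t>\tfrac N2,\qquad
\|Gf\|_s\le C\|f\|_1\quad\mbox{if }s\ge1,\ (N-2)s<N.
\end{equation}
The exponents in the next proof are those of the bootstrap for $L^1$ solutions of elliptic systems, see \cite{Li,QS}. For classical solutions one step is enough.

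\begin{lemma}\label{compact}
For every $\overline\lm>0$, the solutions $(\lm,\al,\psi)$ with $0\le\lm\le\overline\lm$ form a compact subset of $\R\times X$.
\end{lemma}

\begin{proof}
Let $M_i=\max v_i\ge1$ and take $s,t$ as in \eqref{green}. We have $\|\rho_2\|_1=1$, and $\|(v_1)_+\|_s\le\|1+\lm G\rho_2\|_s\le C$. Interpolating these bounds with $L^\infty$,
$$
M_1\le1+C\|\rho_2\|_t\le CM_2^{\,p_2(1-1/t)},\qquad
M_2\le1+C\|\rho_1\|_t\le CM_1^{\,(p_1-s/t)_+}.
$$
If $N=2$, the last exponent vanishes for large $s$. If $N\ge3$, let $t\searrow\frac N2$ and $s\nearrow\frac N{N-2}$. The product of the two exponents tends to $\frac{p_2}N((N-2)p_1-2)_+$, which is less than $1$ by \eqref{new}. So for suitable $s,t$ we get $M_1,M_2\le C$.

Elliptic estimates now bound $\psi_i$ in $C^1$, and then in $C^{2,r'}$ for $r<r'<\min\{1,p_1\}$. The $\al_i$ are bounded by \eqref{triv}, and limits of solutions are solutions.
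\end{proof}

\begin{remark}
Although we shall not need it, the lemma gives a solution for every $\lm$. For $\psi\in C(\overline\om)^2$ the constraints determine $\al$ as a continuous function of $\psi$, and $T\psi=(G\rho_2,G\rho_1)$ is a compact map. If $\psi=\tau T\psi$ with $0<\tau\le1$, then $(\al,\psi/\tau)$ solves $\mathbf{(P)}_{\tau\lm}$, so $\psi$ is bounded. Schaefer's theorem \cite[Theorem 11.3]{GT} gives a fixed point.
\end{remark}

\section{\bf Spectral and bifurcation analysis}\label{s3}

Fix a positive solution. The map $[\,\cdot\,]_i$ is the orthogonal projection of $L^2(W_i\,dx)$ onto the orthogonal complement $H_i$ of the constants. The operator
$$
B:L^2(W_2\,dx)\to L^2(W_1\,dx),\qquad Bf=G(W_2f),
$$
is compact, with adjoint $B^*f=G(W_1f)$. Define $A:H_2\to H_1$ by $Af=[Bf]_1$, so that $A^*f=[B^*f]_2$. On $H=H_1\oplus H_2$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, put
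$$
K(f_1,f_2)=(Af_2,A^*f_1).
$$

The operator $K$ is compact, self-adjoint and nonzero. Its spectrum is symmetric, as one sees by changing the sign of $f_2$, so its largest eigenvalue is $\|K\|=\|A\|$. With $f_i=[\phi_i]_i$, problem \eqref{eig} is equivalent to $f=(\lm+\sg)Kf$. Therefore $\lm+\sg_1=1/\|K\|$, and
\begin{equation}\label{k}
k:=\lm\|K\|=\frac{\lm}{\lm+\sg_1}\le\lm\|B\|,\qquad\qquad\sg_1>0\iff k<1.
\end{equation}
In \cite{BHJWY} the operator $\lm K$ is called $\mathbf T_0$, and the identity in \eqref{k} is the definition of $\sg_1$.

\begin{lemma}\label{ift}
Near a positive solution with $k<1$, the solutions form a real analytic curve parametrized by $\lm$.
\end{lemma}

\begin{proof}
On the open subset of $\R\times X$ where $\min v_i>0$, the solutions are the zeros of the $X$-valued map
$$
\Phi(\lm,\al,\psi)=\Big(\ino\rho_1-1,\ \ino\rho_2-1,\ \psi_1-G\rho_2,\ \psi_2-G\rho_1\Big).
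$$
It is real analytic, by the binomial series in the Banach algebra $C^r(\overline\om)$. Its differential in $(\al,\psi)$ is a compact perturbation of the identity, so it is enough to show that the kernel is trivial.

Let $(a,\phi)$ be in the kernel and put $w_i=a_i+\lm\phi_i$. Then $w\in H$ and $\phi=(Bw_2,B^*w_1)$. Projecting $w_i=a_i+\lm\phi_i$ onto $H_i$ gives $w=\lm Kw$. Since $k<1$ we get $w=0$, hence $\phi=0$ and $a=0$.
\end{proof}

\begin{lemma}\label{norm}
Let $p=\max\{1,p_2\}$ and $\Lambda=\Lambda(\om,2p)$. Every positive solution with $\lm>0$ satisfies:
\begin{itemize}
\item[$(i)$] $\lm^2\|B\|^2\le p_1p_2$;
\item[$(ii)$] $\lm^2\|B\|^2\le p_1p_2(\lm/\Lambda)^{1+q}$ with $q=\min\{1,p_1\}$, if $p_1p_2\ge1$ and $\Lambda>0$;
\item[$(iii)$] $(\Lambda-\lm)E\le\max\{\al_1,\al_2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $B$ is positive. Writing its argument as $v_2h/\sqrt{p_2}$, we see that $\lm^2\|B\|^2/(p_1p_2)$ is the supremum of
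$$
I=\lm^2\ino v_1^{p_1-1}\big(G(\rho_2h)\big)^2\qquad\mbox{over }h\ge0\mbox{ with }\ino v_2\rho_2h^2=1.
$$
Let $0\le q\le1$ and $s=\frac2{1+q}$. Since $G\rho_2\le v_1/\lm$, H\"older's inequality gives the pointwise bound $(G(\rho_2h))^2\le(v_1/\lm)^{1-q}(G(\rho_2h^s))^{1+q}$. Thus
\begin{equation}\label{schur}
I\le\lm^{1+q}\ino v_1^{p_1-q}\big(G(\rho_2h^s)\big)^{1+q}.
\end{equation}

$(i)$ Take $q=0$. By the symmetry of $G$, $I\le\ino\lm\psi_2\rho_2h^2\le1$.

For the other two claims put $t=\frac{2p}{2p-1}$. If $w=Gf$, then $\Lambda\|w\|_{2p}^2\le\|\nabla w\|_2^2=\ino fw$, so $\Lambda\|Gf\|_{2p}\le\|f\|_t$. We use H\"older's inequality with $|\om|=1$ throughout.

$(ii)$ Here $p=p_2$. Take $q=\min\{1,p_1\}$. We have $v_1^{p_1-q}=\rho_1^{1-q/p_1}$ and $1-\frac q{p_1}+\frac{1+q}{2p}\le1$, so \eqref{schur} gives
$$
I\le\big(\lm\|G(\rho_2h^s)\|_{2p}\big)^{1+q}\le\big(\tfrac\lm\Lambda\|\rho_2h^s\|_t\big)^{1+q}.
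$$
Now $\rho_2h^s=(v_2\rho_2h^2)^{s/2}\rho_2^{\,b}$ with $b=1-\frac s2(1+\frac1p)$, and $b\ge0$ because $qp\ge1$. Both bases have integral $1$ and $\frac s2+b\le\frac1t$. Hence $\|\rho_2h^s\|_t\le1$.

$(iii)$ Write $\rho_i=(v_i\rho_i)^a\rho_i^{\,b}$ with $a=\frac{p_i}{2p}\le\frac12$ and $b=\frac1t-a\ge0$. Since $\ino v_i\rho_i\ge1$ by Jensen's inequality,
$$
\|\rho_i\|_t^2\le\Big(\ino v_i\rho_i\Big)^{2a}\le\al_i+\lm E.
$$
Therefore $\Lambda E\le\|\rho_1\|_t\|\rho_2\|_t\le\max\{\al_1,\al_2\}+\lm E$.
\end{proof}

\section{\bf Uniqueness and monotonicity}\label{s4}

\begin{lemma}\label{unique}
We have $\lm^*>0$. For $\lm\in[0,\lm^*)$ the solution of $\prl$ exists, is unique, and depends analytically on $\lm$.
\end{lemma}

\begin{proof}
By \eqref{triv} and Lemma \ref{compact}, $v_i=1+O(\lm)$ uniformly over all solutions. So for small $\lm$ all solutions are positive with $k=O(\lm)$, and $\lm^*>0$.

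If $\lm_0<\lm^*$, Lemma \ref{ift} applies to every solution at $\lm_0$. By compactness there are finitely many of them, and for $\lm$ near $\lm_0$ every solution lies on one of the corresponding arcs. The number of solutions is therefore locally constant on $[0,\lm^*)$. It equals $1$ at $\lm=0$.
\end{proof}

Primes now denote derivatives in $\lm$ along this curve. Put $z_i=v_i'$ and $\xi_i=[\psi_i]_i$. Then $\rho_i'=W_iz_i$ has integral zero, so $z=(z_1,z_2)\in H$. Differentiating $v_1=\al_1+\lm G\rho_2$ and $v_2=\al_2+\lm G\rho_1$, we find
\begin{equation}\label{diff}
z_1=\al_1'+\psi_1+\lm Bz_2,\qquad z_2=\al_2'+\psi_2+\lm B^*z_1.
\end{equation}
Projection onto $H$ removes the constants $\al_i'$. Since $E'=\sum_i\ino\rho_i'\psi_i=\langle z,\xi\rangle$, we obtain the basic identity
\begin{equation}\label{key}
z=\xi+\lm Kz,\qquad E'=\big\langle(I-\lm K)^{-1}\xi,\xi\big\rangle.
\end{equation}
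For $\lm>0$ we also note that, because $\lm\psi_i<v_i$,
\begin{equation}\label{xi}
\lm\|\xi_i\|^2_{W_i}\le\lm\|\psi_i\|^2_{W_i}<p_i\ino\rho_i\psi_i=p_iE.
\end{equation}

\begin{proposition}\label{mono}
Part 2 of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
The spectrum of $I-\lm K$ lies in $[1-k,1+k]$, so \eqref{key} gives $E'\ge\|\xi\|^2/(1+k)$. By \eqref{k} this is \eqref{lower}; note that $\xi\ne0$ since $\psi_i$ is not constant. If $p_1=p_2$, uniqueness gives $v_1=v_2$. Then $A=A^*\ge0$, and $E'=2\langle(I-\lm A)^{-1}\xi_1,\xi_1\rangle_{W_1}\ge\|\xi\|^2$.

Next, $\sum_i\ino v_i\rho_i'=\lm\sum_i\ino\psi_i\rho_i'=\lm E'$. Hence
$$
F'=\lm E'-(\lm E)'=-E<0.
$$
By \eqref{triv}, $F=\gamma+\frac{p_1p_2-1}{(p_1+1)(p_2+1)}\lm E$. Differentiating,
\begin{equation}\label{gamma}
(p_1+1)(p_2+1)\,\gamma'=-(p_1+p_2+2p_1p_2)E+(1-p_1p_2)\lm E'.
\end{equation}
This is negative if $p_1p_2\ge1$ or $\lm=0$.

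In the remaining case we need an upper bound for $E'$. Put $y=\xi_1+\lm A\xi_2$. Eliminating $z_2=\xi_2+\lm A^*z_1$ from \eqref{key} gives $(I-\lm^2AA^*)z_1=y$ and $E'=\|\xi_2\|_{W_2}^2+\langle z_1,y\rangle_{W_1}$. So, for all exponents,
\begin{equation}\label{upper}
E'\le\|\xi_2\|_{W_2}^2+\frac{\|\xi_1+\lm A\xi_2\|_{W_1}^2}{1-k^2}.
\end{equation}
If $p_1p_2<1$ and $\lm>0$, we insert \eqref{xi} and the bound $k^2\le p_1p_2$ of Lemma \ref{norm}$(i)$:
$$
\lm E'<\Big(p_2+\frac{p_1(1+p_2)^2}{1-p_1p_2}\Big)E=\frac{p_1+p_2+2p_1p_2}{1-p_1p_2}\,E.
$$
By \eqref{gamma}, this says exactly that $\gamma'<0$.
\end{proof}

\begin{proposition}\label{spec}
If $\lm^*<\frac1p\Lambda(\om,2p)$, then $\sg_{1,*}>0$ and $\max\{\al_{1,*},\al_{2,*}\}>0$.
\end{proposition}

\begin{proof}
There is $k_0\in(0,1)$ such that $\lm\|B\|\le k_0$ on $[0,\lm^*)$. For $p_1p_2<1$ this is Lemma \ref{norm}$(i)$. For $p_1p_2\ge1$ it follows from Lemma \ref{norm}$(ii)$, since
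$$
p_1p_2(\lm^*/\Lambda)^{1+q}<p_1p_2^{-q}\le1.
$$
By \eqref{k}, $\sg_{1,*}\ge\lm^*(k_0^{-1}-1)>0$.

We next check that $\al_{1,*}$ and $\al_{2,*}$ are true limits. On $[\lm^*/2,\lm^*)$, the norms $\|\psi_i\|_{W_i}$ are bounded by \eqref{xi} and Lemma \ref{compact}. So is $\|z\|\le\|\xi\|/(1-k_0)$, while $\|1\|_{W_i}^2\ge p_i/\max v_i$ is bounded away from zero. Taking norms in \eqref{diff} shows that $\al_i'$ is bounded, so $\al_i\to\al_{i,*}$.

Since $E$ increases, Lemma \ref{norm}$(iii)$ now gives $\max\{\al_{1,*},\al_{2,*}\}\ge(\Lambda-\lm^*)E_0(\om)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts 2 and 3 are Propositions \ref{mono} and \ref{spec}. Lemma \ref{unique} gives the analytic curve, and hence the expansions at $\lm=0$. The curve is simple because $E=\ino\nabla\psi_1\cdot\nabla\psi_2$ is strictly increasing. The bound on $E_0(\om)$ is the Saint-Venant inequality. On $\mathbb D_N$ we have $\psi_0=(R^2-|x|^2)/(2N)$ with $R=|B_1|^{-1/N}$, and its integral is $R^2/(N(N+2))$.
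\end{proof}

\appendix

\section{Two counterexamples}\label{app}

\begin{proof}[Proof of Proposition \ref{false}$(a)$]
Let $D\subset\R^2$ be a smooth bounded open set, of any area and possibly disconnected. For $\beta>0$ put
$$
\mu=\frac{e^{\beta\psi_0}}{\int_De^{\beta\psi_0}},\qquad
\nu=\beta\mu\Big(\psi_0-\int_D\mu\psi_0\Big),\qquad
J(D,\beta)=\Var G(\mu+\nu)-\Var G\mu,
$$
where $G$ and $\psi_0$ refer to $D$, and $\Var f=\int_Df^2-|D|^{-1}(\int_Df)^2$.

\medskip
STEP 1. \emph{It is enough to find a domain $\om$ with $|\om|=1$ and $J(\om,\beta)<0$.}

Take $p_1=1$, $p_2=n\to\infty$, and any solution with $\lm\le2\beta/n$. From \eqref{triv} and \eqref{green} we get, in turn and with constants independent of $n$,
$$
\|\psi_1\|_2\le C,\qquad\|\psi_2\|_\infty\le C,\qquad\rho_2\le(1+C/n)^n\le C,\qquad\|\psi_1\|_\infty\le C.
$$
So $v_i=1+O(1/n)$ and the solution is positive. Moreover $W_1=1$ and $W_2\le Cn$, whence $k^2\le C\lm^2n\to0$. Thus $\lm^*\ge2\beta/n$ for large $n$.

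Now let $\lm=\beta/n$. Uniformly on $\om$ we have $\rho_1\to1$, $\psi_2\to\psi_0$ and
$$
\log\rho_2=n(\al_2-1)+\beta\psi_2+O(1/n).
$$
Hence $\rho_2\to\mu$, $W_2/n\to\mu$ and $\lm W_2\xi_2\to\nu$. It follows that $\xi_1\to[G\mu]_1$ and $\lm A\xi_2\to[G\nu]_1$. By \eqref{upper},
$$
\limsup_{n\to\infty}\big(E'-\|\xi\|^2\big)\le J(\om,\beta)<0.
$$

\medskip
STEP 2. \emph{A disconnected set with $J<0$.}

Let $D=D_1\cup D_2$, with disjoint closures. Here $D_1$ is an ellipse with semiaxes $a,b$ such that $a^{-2}+b^{-2}=\frac12$, and $D_2$ is a disc of radius $2\sqrt{1+1/\beta}$. Call their centres $c_1,c_2$. On each component $\psi_0$ is quadratic, with maximum $1$ at $c_1$ and $1+1/\beta$ at $c_2$.

Let $\tau=\beta(\psi_0-1)$. It maps area on $D_1$ to $\frac{|D_1|}\beta\,d\tau$ on $(-\beta,0)$, and area on $D_2$ to $\frac{4\pi}\beta\,d\tau$ on $(-\beta,1)$. Also $\mu$ is proportional to $e^\tau$. So, as $\beta\to\infty$, the $\mu$-averages of $\tau$ over $D_1$ and $D_2$ tend to $-1$ and $0$. The functions $\mu$ and $\nu=\mu(\tau-\int_D\mu\tau)$ stay bounded in $L^1$ and concentrate at the centres:
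$$
\mu\rightharpoonup(1-\theta)\delta_{c_1}+\theta\delta_{c_2},\qquad
\nu\rightharpoonup\theta(1-\theta)(\delta_{c_2}-\delta_{c_1}),\qquad
\theta=\frac{4\pi e}{|D_1|+4\pi e}.
$$
Let $g_1,g_2$ be the Green functions of $D_1$ and of the limit disc, with poles $c_1,c_2$. They have disjoint supports and integral $1$. In the plane the Green function, as an element of $L^2$, is a bounded continuous function of its pole. After dilating $D_2$ to radius $2$, this gives
$$
\lim_{\beta\to\infty}J(D,\beta)=Q(2\theta-\theta^2)-Q(\theta),\qquad Q(s)=(1-s)^2\|g_1\|_2^2+s^2\|g_2\|_2^2.
$$
As $a\to\infty$ we have $\theta\to0$. Meanwhile $\|g_2\|_2$ is fixed, and $\|g_1\|_2$ is bounded away from zero because $D_1$ contains the unit disc about $c_1$. So for large $a$ the function $Q$ is strictly decreasing on $[0,2\theta]$, and the limit is negative. Fix $a$, and then $\beta$, so that $J(D,\beta)<0$.

\medskip
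STEP 3. \emph{A connected set with $J<0$.}

Join $D_1$ to $D_2$ by thin channels, to get uniformly bounded smooth domains $\om_m\supset D$ with $|\om_m\setminus D|\to0$. Extend all functions by zero. If $f_m\to f$ in $L^2(\R^2)$, then $G_{\om_m}f_m$ is bounded in $H^1(\R^2)$. Any weak limit vanishes a.e.\ outside $D$, so it lies in $H^1_0(D)$ and equals $G_Df$. Hence $G_{\om_m}f_m\to G_Df$ in $L^2$.

The functions $G_{\om_m}1$ are uniformly bounded, so the corresponding $\mu$ and $\nu$ converge in $L^2$ as well. Thus $J(\om_m,\beta)\to J(D,\beta)<0$. Finally $J(R\om_m,\beta/R^2)=R^2J(\om_m,\beta)$, so we can normalize the area.
\end{proof}

\begin{proof}[Proof of Proposition \ref{false}$(b)$]
Let $p_1=p_2=\eps<1$ and $\lm>0$. Every solution satisfies
$$
\lm\ino|\nabla(\psi_1-\psi_2)|^2=-\ino(\rho_1-\rho_2)(v_1-v_2)\le0.
$$
So $\al_1=\al_2=:\al$, and $v=v_1=v_2$ solves $v=\al+\lm G(v_+^\eps)$.

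Let $w$ be the positive solution of $w=G(w^\eps)$, see \cite{BO}, and put $w_\lm=\lm^{1/(1-\eps)}w$. We use the standard sublinear comparison principle: if $u,U\in C^1(\overline\om)$ satisfy $u\le\lm G(u_+^\eps)$ and $U\ge\lm G(U^\eps)>0$, then $u\le U$. Indeed $M=\sup u_+/U$ is finite by Hopf's lemma, and $M\le M^\eps$.

If $\al\le0$, comparison gives $v\le w_\lm$. If $\al>0$, it gives $v\ge w_\lm$, and then $v\ge\al+w_\lm$. Define $\lm_+$ by $\ino w_{\lm_+}^\eps=1$. The constraint shows that all solutions with $\lm<\lm_+$ are positive and that $\al\to0$ as $\lm\nearrow\lm_+$. These solutions have $\sg_1>0$ by Lemma \ref{norm}$(i)$. At $\lm_+$ there is a solution with $\al=0$. Hence $\lm^*=\lm_+$ and $\al_{1,*}=\al_{2,*}=0$.

Let $\ell$ be the first Dirichlet eigenvalue and $\varphi$ its positive eigenfunction with $\max\varphi=1$. Comparison gives $w_\lm\ge(\lm/\ell)^{1/(1-\eps)}\varphi$, while $\ino\log w_{\lm_+}\le0$ by Jensen's inequality. Thus
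$$
\lm^*\le\ell\exp\ino|\log\varphi|<\infty,
$$
a bound independent of $\eps$. On the other hand $\frac1\eps\Lambda(\om,2\eps)\ge\ell/\eps\to\infty$ as $\eps\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGJWW} D. Bartolucci, G. Gu, A. Jevnikar, J. Wei, R. Wu, \emph{Qualitative bifurcation diagram for Grad-Shafranov type equations}, arXiv:2607.26861.

\bibitem{BHJWY} D. Bartolucci, Y. Hu, A. Jevnikar, J. Wei, W. Yang, \emph{A Lane-Emden system of free boundary type: existence, uniqueness and monotonicity of solutions}, arXiv:2508.01849. Statements and numbering refer to the version of August 2025.

\bibitem{BJ} D. Bartolucci, A. Jevnikar, \emph{On the uniqueness and monotonicity of solutions of free boundary problems}, J. Differential Equations 306 (2022), 152--188.

\bibitem{BJWW} D. Bartolucci, A. Jevnikar, J. Wei, R. Wu, \emph{Sharp spectral estimates for free boundary problems arising in plasma physics}, Differential Integral Equations 39 (2026), 935--956.

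\bibitem{BB} H. Berestycki, H. Brezis, \emph{On a free boundary problem arising in plasma physics}, Nonlinear Anal. 4 (1980), 415--436.

\bibitem{BO} H. Brezis, L. Oswald, \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

\bibitem{BT} B. Buffoni, J. Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Li} Y. Li, \emph{Optimal conditions for $L^\infty$-regularity and a priori estimates for elliptic systems, I: two components}, arXiv:0805.4550.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{A priori estimates and existence for elliptic systems via bootstrap in weighted Lebesgue spaces}, Arch. Ration. Mech. Anal. 174 (2004), 49--81.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

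\bibitem{Te} R. Temam, \emph{A non-linear eigenvalue problem: the shape at equilibrium of a confined plasma}, Arch. Rational Mech. Anal. 60 (1975), 51--73.

\end{thebibliography}

\end{document}
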